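\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\var}{\text{-var}}
\newcommand{\Xe}{X^{\varepsilon,\delta}}
\newcommand{\Ye}{Y^{\varepsilon,\delta}}

\begin{document}
\begin{frontmatter}
\title{Large deviations for fully coupled slow-fast rough differential equations: anomalous speeds and three regimes}
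\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the large deviation principle for slow-fast rough differential equations in which every coefficient depends on both components. The slow component is driven by a fractional Brownian motion with Hurst parameter $H\in(1/4,1/2)$ and amplitude $\sqrt\varepsilon$. The fast component is an elliptic diffusion on a torus with time scale $\delta$. When the fractional noise coefficient depends nondegenerately on the fast variable, the speed is not $1/\varepsilon$, and the action is local in time although the noise has memory. The only smallness condition is $\varepsilon\delta^{2H-1}\to0$, and it cannot be dropped. There are three regimes, according as $\delta^{2-2H}/\varepsilon$ tends to zero, to a positive constant or to infinity. The respective Hamiltonians are a quadratic form of fractional Green--Kubo type, the pressure of a long-range interaction, and the value of a deterministic nonlocal control problem. In the last regime the action produced by the noise is homogeneous of degree $4/(3-2H)$ instead of $2$.

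\vskip 0.08in
\noindent{\bf AMS Math Classification.} 60F10, 60G22, 60L20, 60H10.
\end{abstract}
\end{frontmatter}

\section{Introduction}
This paper is concerned with rare events for the following fully coupled slow-fast rough differential equation (RDE) on $[0,T]$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
\Xe_t&=X_0+\int_0^t f_1(\Xe_s,\Ye_s)\,ds+\sqrt\varepsilon\int_0^t\sigma_1(\Xe_s,\Ye_s)\,dB_s,\\
\Ye_t&=Y_0+\frac1\delta\int_0^t f_2(\Xe_s,\Ye_s)\,ds+\frac1{\sqrt\delta}\int_0^t\sigma_2(\Xe_s,\Ye_s)\,dW_s.
\end{aligned}\right.
\end{equation}
Here $B$ is a $d$-dimensional fractional Brownian motion (FBM) with Hurst parameter $H\in(1/4,1/2)$, and $W$ is an independent $d'$-dimensional Brownian motion (BM). The initial point $(X_0,Y_0)\in\R^m\times\R^n$ is deterministic, the coefficients are periodic in the fast variable, and $\varepsilon,\delta\in(0,1]$. One may think of $\Xe$ as a particle that is forced by fractional noise in a rapidly changing medium and acts back on that medium. We refer to \cite{PS} for multiscale models in general.

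Since $B$ is neither a semimartingale nor a Markov process, \eqref{sys} is solved by rough path (RP) theory \cite{Ly,FV}, using the geometric RP above $(B,W)$. This RP exists for $H>1/4$. When $\sigma_1$ does not depend on the fast variable, the averaging principle holds, see for instance \cite{In}, and one then asks for the probability of a departure from the averaged motion. The family $\Xe$ satisfies a large deviation principle (LDP) on $\mathcal C([0,T],\R^m)$ with speed $1/\gamma$ and good rate function $I$ if $I$ has compact sublevel sets and
\begin{itemize}
\item $\limsup\gamma\log\PP(\Xe\in F)\le-\inf_FI$ for every closed set $F$;
\item $\liminf\gamma\log\PP(\Xe\in O)\ge-\inf_OI$ for every open set $O$.
\end{itemize}

For $H=1/2$ this subject goes back to Freidlin and Wentzell \cite{FW}. Coupled systems are treated in \cite{Ve,DS,Pu}, and the regimes are separated by the scaling $\delta\asymp\varepsilon$. For $H>1/2$, LDPs with $\sigma_1=\sigma_1(x)$ are proved in \cite{IXY,Xu}. Gailus and Gasteratos \cite{GG} allow $\sigma_1(x,y)$ when $H>3/4$, in a window of scales. In the rough case, Yang and Xu proved the LDP for $H\in(1/3,1/2)$ in \cite{YX1}, which is the starting point of this work, and for $H\in(1/4,1/3)$ in \cite{YX2}. Both papers assume $\sigma_1=\sigma_1(x)$ and $\delta=o(\varepsilon)$. The speed is then $1/\varepsilon$, and the rate function is the image of the Cameron--Martin action of the FBM under an averaged skeleton equation.

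For $H<1/2$ the restriction on $\sigma_1$ is more than technical. In contrast with the case $H>1/2$ \cite{HL1}, a fast oscillation in front of $dB$ does not average out. It amplifies the noise by the factor $\delta^{H-1/2}$. This was discovered by Hairer and Li \cite{HL2}, who obtained a diffusion limit at $\varepsilon=\delta^{1-2H}$ for $H>1/3$, without feedback from the slow to the fast component. To the best of our knowledge, no LDP was known for $H<1/2$ with a fast-dependent $\sigma_1$, in any regime, even without feedback.

Our main result, Theorem \ref{main}, gives this LDP with full feedback and for all $H\in(1/4,1/2)$. Put
\begin{equation}\label{par}
\eta=\varepsilon\delta^{2H-1},\qquad \lambda=\big(\delta^{2-2H}/\varepsilon\big)^{1/2}=(\delta/\eta)^{1/2}.
\end{equation}
If $\eta\to0$, which is necessary in general for $\Xe$ to concentrate, the LDP holds with an action $\int_0^TL(\varphi_t,\dot\varphi_t)\,dt$ as follows.
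\begin{center}\small
\begin{tabular}{clll}
\toprule
Regime&Scaling&$\gamma$&Hamiltonian dual to $L$\\
\midrule
1&$\delta^{2-2H}\ll\varepsilon\ll\delta^{1-2H}$&$\eta$&quadratic, fractional Green--Kubo\\
2&$\varepsilon\sim\text{const}\cdot\delta^{2-2H}$&$\eta\asymp\delta$&pressure of a long-range interaction\\
3&$\varepsilon\ll\delta^{2-2H}$&$(\varepsilon\eta)^{1/(3-2H)}$&value of a nonlocal control problem\\
\bottomrule
\end{tabular}
\end{center}
In all three cases $\gamma\gg\varepsilon$, so rare events are far more likely than the speed of \cite{YX1,YX2} would suggest. In Regime 3 the cheapest way to move the slow component is to make the fast one oscillate faster than it naturally does. Oscillating Cameron--Martin paths play a related role in the tail bounds for rough line integrals of Boedihardjo and Geng \cite{BG}.

We do not use a skeleton equation. We rescale time, cut it into blocks of fixed length $N$, and freeze the slow variable on each block. A subquadratic bound for rough integrals, combined with Gaussian isoperimetry and greedy partitions in the manner of \cite{CLL}, shows that freezing is harmless at the exponential scale. On each block we split the FBM into a fresh part and a smooth memory part, as in \cite{Ha,HL1}. The fresh part has an almost explicit Laplace transform, which yields the Hamiltonian. The main difficulty is the memory part in Regime 1, where the sum of its absolute values diverges. We remove it with a random corrector and a dyadic estimate that works because $H+1/2<1$. The LDP then follows by a blockwise change of measure of the classical kind \cite{FW,DE}, which needs no differentiability of the limiting Hamiltonian.

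Section \ref{s2} collects notation and preliminaries. Section \ref{s3} contains the assumptions and the main result. The estimates are proved in Section \ref{s4}, and the theorem in Section \ref{s5}. Constants $c,C$ may change from line to line and never depend on $\varepsilon,\delta$. Dependence on the parameters $N$ and $M$ below is always shown by subscripts.

\section{Notations and Preliminaries}\label{s2}
\noindent\textbf{Notations.} We write $\mathbb T^n=\R^n/(2\pi\mathbb Z)^n$ and $\kappa=1/2-H\in(0,1/4)$. We fix $\alpha\in(2\kappa,1/2)$, and $p\in(1/H,4)$, $q\in((H+1/2)^{-1},2)$ with $1/p+1/q>1$. The $\alpha$-H\"older seminorm is $\|\cdot\|_\alpha$, and $\|\cdot\|_{q\var,J}$ is the $q$-variation on an interval $J$. For $J=[s,t]$ we put $F_J=F_t-F_s$. For $F:[0,N]\to\R^d$, define the energy
\[
\cE_N(F)=\frac{H(1-2H)}2\int_0^N\!\!\int_0^N\frac{|F_t-F_s|^2}{|t-s|^{2-2H}}\,ds\,dt .
\]
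Direct integration gives $\cE_N(F)\le C_N\|F\|_\infty\|F\|_\alpha$ and
\begin{equation}\label{add}
0\le \cE_{N+N'}(F)-\cE_N(F)-\cE_{N'}(F_{N+\cdot})\le C\|F\|_\infty^2(N\wedge N')^{2H}.
\end{equation}

\subsection{Mixed fractional Brownian motion}
We realize $B$ through a two-sided BM $V$ independent of $W$:
\[
B_t=c_H\int_\R\big[(t-u)_+^{-\kappa}-(-u)_+^{-\kappa}\big]\,dV_u .
\]
The sample point is $\omega=(V,W)$, and $\F_t$ is generated by the increments of $V$ and $W$ before time $t$. For $h=(v,w)\in L^2(\R,\R^d)\oplus L^2(\R_+,\R^{d'})$, the point $\omega+h$ is obtained by adding the primitives of $v$ and $w$. This shifts $B$ by the path $Kv$, defined as $B$ with $v_u\,du$ in place of $dV_u$. Borell's inequality \cite{Bo} states that for a compact set $\mathcal A$ with $\PP(\mathcal A)\ge1/2$,
\begin{equation}\label{borell}
\PP\big(\mathcal A+\{h:\|h\|\le r\}\big)\ge1-e^{-r^2/2}.
\end{equation}

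Given $N\ge1$, let $J_j=[jN,(j+1)N]$. For $t>0$ we have
\[
B_{jN+t}-B_{jN}=\tilde B^j_t+\int_0^tD^j_s\,ds,
\]
where
\[
\tilde B^j_t=c_H\int_{jN}^{jN+t}(jN+t-u)^{-\kappa}dV_u,\qquad
D^j_t=-\kappa c_H\int_{-\infty}^{jN}(jN+t-u)^{-\kappa-1}dV_u .
\]
The fresh part $\tilde B^j$ is independent of $\F_{jN}$ and $W$, while $D^j$ is $\F_{jN}$-measurable. Put
\[
R_j=\int_0^\infty e^{-t/N}|D^j_t|\,dt,\qquad
\rho_j=|\tilde B^j_N|+\int_0^\infty e^{-t/N}|D^{j+1}_t-D^j_{N+t}|\,dt .
\]
Then $\rho_j$ is independent of $\F_{jN}$. We write $R_j(v)$ for $R_j$ with $v_u\,du$ in place of $dV_u$. Defining the integrals by parts, we have $R_j(\omega+h)\le R_j(\omega)+R_j(v)$ for all $h$, for almost every $\omega$.

\begin{lem}\label{noise}
{\rm(i)} $\|R_j\|_{L^k}+\|\rho_j\|_{L^k}\le C\sqrt k\,N^H$ for all $k\ge1$.

{\rm(ii)} $\sum_j\big(R_j(v)^2+|(Kv)_{J_j}|^2\big)\le CN^{2H}\|v\|^2$ and $\sum_j\|Kv\|^2_{q\var,J_j}\le C_N\|v\|^2$.

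{\rm(iii)} For deterministic $\alpha$-H\"older $F$,
\[
\Big|\operatorname{Var}\int_0^NF\cdot d\tilde B^j-\cE_N(F)\Big|\le C\|F\|_\infty^2N^{2H}.
\]
\end{lem}
\begin{proof}
(i) The Gaussian vectors $D^j_t$ and $D^{j+1}_t-D^j_{N+t}$ have variance at most $Ct^{2H-2}$. Apply Minkowski's inequality.

(ii) We have $R_j(v)\le C\int_0^\infty\min(u^{-\kappa},Nu^{-\kappa-1})|v_{jN-u}|\,du$. The kernel has $L^2$-norm at most $CN^H(1+i)^{-\kappa-1}$ on $J_i$. Hence
\[
R_j(v)\le CN^H\sum_{i\ge0}(1+i)^{-\kappa-1}\|v\|_{L^2(J_{j-1-i})},
\]
and Young's convolution inequality bounds $\sum_jR_j(v)^2$. On $J_j$, the path $Kv$ is the sum of $K(v1_{J_j})$ and a path of total variation at most $eR_j(v)$. The former has increment at most $CN^H\|v\|_{L^2(J_j)}$. Its $q$-variation is at most $C_N\|v\|_{L^2(J_j)}$, because the Cameron--Martin space of the FBM embeds continuously in the paths of finite $q$-variation \cite{FV06}.

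(iii) The variance of a Wiener integral against the FBM is
\[
\operatorname{Var}\int_0^NF\cdot dB=\cE_N(F)+H\int_0^N|F_t|^2\big(t^{2H-1}+(N-t)^{2H-1}\big)dt .
\]
By independence it equals $\operatorname{Var}\int_0^NF\cdot d\tilde B^0+\operatorname{Var}\int_0^NF\cdot D^0dt$. The last term is at most $e^2\|F\|_\infty^2\E R_0^2$.
\end{proof}

\subsection{Rough Path}
Let $\mathbf Z$ be the natural geometric $p$-RP above $(B,W)$ \cite[Chapter 15]{FV}, and let $\|\cdot\|_{p\var,J}$ denote the homogeneous norm. Time is treated as an additional smooth component of the driver. We use four known facts.
\begin{itemize}
\item[(R1)] Consider an RDE whose vector fields have $C_b^5$-norm at most $C$, and whose driver has $p$-variation at most $C$ on $J$. Then every solution has oscillation at most $C'$ on $J$. The uniform distance on $J$ between two solutions is at most $C'$ times their initial distance. Here $C'$ depends only on $C$, $p$ and the dimensions \cite[Theorems 10.14 and 10.26]{FV}.
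\item[(R2)] On a set of full measure invariant under all shifts $h=(v,w)$, the RP $\mathbf Z(\omega+h)$ is the translate of $\mathbf Z(\omega)$ by $(Kv,\int w)$ \cite[Lemma 15.58]{FV}. Translation of a geometric $p$-RP satisfies $\|T_g\mathbf z\|_{p\var,J}\le C(\|\mathbf z\|_{p\var,J}+\|g\|_{q\var,J})$ \cite[Lemma 3.1]{CLL}.
\item[(R3)] Let $\sn^0_j$ be the least number of intervals, each of length at most $1$ and with $\|\mathbf Z\|_{p\var}\le1$ on it, that partition $J_j$. Its law does not depend on $j$, and $\PP(\sn_j^0>k)\le C_N\exp(-c_Nk^{2/q})$ \cite{CLL,FR}. Since $q<2$, it has all exponential moments.
\item[(R4)] An RDE driven by $(t,W)$ alone is the corresponding Stratonovich equation. Let $F$ be a smooth bounded function of a solution started at time $jN$, with $\F_{jN}$-measurable initial point and parameters. Then
\[
\int_0^NF_t\,dB_{jN+t}=\int_0^NF_t\,d\tilde B^j_t+\int_0^NF_tD^j_t\,dt,
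\]
and the first term on the right is a Wiener integral conditionally on $\F_{jN}$ and $W$.
\end{itemize}
To see the identity in (R4), replace $B$ by its piecewise linear interpolations, for which it is clear. The resulting lifts converge to $\mathbf Z$ in probability \cite[Chapter 15]{FV}, and the Wiener integrals converge because $F$ is $\alpha$-H\"older with $\alpha>\kappa$.

\section{Assumptions and Statement of our Main Result}\label{s3}
The coefficients $f_1,\sigma_1,f_2,\sigma_2$ take values in $\R^m,\R^{m\times d},\R^n,\R^{n\times d'}$ respectively. We assume:
\begin{itemize}
\item[\textbf{A1}.] They are smooth on $\R^m\times\mathbb T^n$ and bounded together with all their derivatives.
\item[\textbf{A2}.] The matrix $\sigma_2\sigma_2^{\top}$ is uniformly positive definite.
\item[\textbf{A3}.] For all $x\in\R^m$ and $\xi\in\R^m\setminus\{0\}$, the map $y\mapsto\sigma_1(x,y)^\top\xi$ is not constant.
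\end{itemize}
Under (\textbf{A1}), \eqref{sys} has a unique global solution. Reading the fast equation in the It\^o sense, as in \cite{YX1}, only changes $f_2$ by a term that again satisfies (\textbf{A1}). Condition (\textbf{A3}) says that the noise really depends on the fast variable. It does not require $\sigma_1\sigma_1^\top$ to be invertible.

Let $Y^{x,y}$ solve the frozen equation
\[
dY=f_2(x,Y)\,dt+\sigma_2(x,Y)\circ dW,\qquad Y_0=y,
\]
and let $P^x_t$ be its semigroup on $\mathbb T^n$. By classical parabolic theory \cite{Fr}, uniformly in $x$, the transition density at time $1$ lies between two positive constants, $P^x_1$ is bounded from $L^\infty$ to $C^2$, and $P_t^x$ is bounded on $C^2$ for $t\le1$. Thus there is a unique invariant probability measure $\pi_x$, and
\begin{equation}\label{mix}
\|P^x_tg-\pi_x(g)\|_{C^2}\le Ce^{-ct}\|g\|_{C^2}.
\end{equation}
Put $\bar f_1(x)=\pi_x(f_1(x,\cdot))$ and $\bar\sigma_1(x)=\pi_x(\sigma_1(x,\cdot))$. With $Y$ the stationary frozen process, define the symmetric matrix $a(x)$ by
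\begin{equation}\label{GK}
\xi\cdot a(x)\xi=H(1-2H)\int_0^\infty\E\big|\big(\sigma_1(x,Y_t)-\sigma_1(x,Y_0)\big)^\top\xi\big|^2\,t^{2H-2}dt .
\end{equation}
This is the diffusion matrix found in \cite{HL2}.

We let $(\varepsilon,\delta)$ run along a sequence with $\lambda\to\lambda_*\in[0,\infty]$. Regimes 1, 2 and 3 are the cases $\lambda_*=0$, $0<\lambda_*<\infty$ and $\lambda_*=\infty$. For a path $\phi:[0,N]\to\R^n$, put
\[
A_N(x,\xi;\phi)=\int_0^N\xi\cdot f_1(x,\phi_t)\,dt+\frac12\cE_N\big(\sigma_1(x,\phi_\cdot)^\top\xi\big).
\]
For real $N\ge1$, define
\[
u_N(x,y,\xi)=\begin{cases}
\E A_N(x,\xi;Y^{x,y}),&\lambda_*=0,\\[3pt]
\lambda_*^{-2}\log\E\exp\big(\lambda_*^2A_N(x,\xi;Y^{x,y})\big),&0<\lambda_*<\infty,\\[3pt]
\displaystyle\sup_{\phi_0=y}\Big\{A_N(x,\xi;\phi)-\frac12\int_0^N\dot\phi\cdot(\sigma_2\sigma_2^\top)^{-1}(x,\phi)\dot\phi\,dt\Big\},&\lambda_*=\infty,
\end{cases}
\]
where the supremum is over paths with $\dot\phi\in L^2$. The Hamiltonian and the Lagrangian are
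\begin{equation}\label{Ham}
\Lambda(x,\xi)=\lim_{N\to\infty}\frac{u_N(x,y,\xi)}N,\qquad L(x,z)=\sup_{\xi\in\R^m}\{\xi\cdot z-\Lambda(x,\xi)\}.
\end{equation}
Lemma \ref{lemH} shows that the limit exists and does not depend on $y$.

\begin{thm}\label{main}
Let $H\in(1/4,1/2)$ and assume {\rm(\textbf{A1})--(\textbf{A3})}. Let $(\varepsilon,\delta)$ run along a sequence in $(0,1]^2$ such that $\varepsilon\to0$, $\eta\to0$ and $\lambda\to\lambda_*\in[0,\infty]$. Put
\[
\gamma=\varepsilon\delta^{2H-1}\ \text{ if }\lambda_*<\infty,\qquad
\gamma=\big(\varepsilon^2\delta^{2H-1}\big)^{1/(3-2H)}\ \text{ if }\lambda_*=\infty .
\]
Then $\Xe$ satisfies the LDP on $\mathcal C([0,T],\R^m)$ with speed $1/\gamma$ and good rate function
\[
I(\varphi)=\begin{cases}\displaystyle\int_0^TL(\varphi_t,\dot\varphi_t)\,dt,&\varphi\text{ absolutely continuous, }\varphi_0=X_0,\\ \infty,&\text{otherwise.}\end{cases}
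\]
The function $L$ is finite and continuous. In Regime 1,
\[
L(x,z)=\tfrac12\big(z-\bar f_1(x)\big)\cdot a(x)^{-1}\big(z-\bar f_1(x)\big).
\]
The upper bound holds without {\rm(\textbf{A3})}.
\end{thm}

\begin{rem}
The scaling $\delta=o(\varepsilon)$ of \cite{YX1,YX2} implies $\lambda\to0$. Regime 3 includes the case of fixed $\delta$, where the speed is of order $\varepsilon^{-2/(3-2H)}$. Theorem \ref{main} does not contain the results of \cite{YX1,YX2}: they concern $\sigma_1=\sigma_1(x)$, which (\textbf{A3}) excludes, and they allow a non-compact fast space and use H\"older topologies.
\end{rem}

\begin{rem}[Non-Gaussian action]
Suppose that $\lambda_*=\infty$ and $f_1=f_1(x)$. Replacing $\phi_t$ by $\phi_{rt}$ and $N$ by $N/r$ multiplies the energy by $r^{-2H}$ and the kinetic term by $r$. Hence $\Lambda(x,\xi)-\xi\cdot f_1(x)$ is multiplied by $r^2$ when $\xi$ is multiplied by $r^{H+1/2}$. By duality, $z\mapsto L(x,f_1(x)+z)$ is positively homogeneous of degree $4/(3-2H)$.
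\end{rem}

\begin{rem}[An example, and the condition $\eta\to0$]
Take $m=n=d'=1$, $d=2$, $f_1=f_2=0$, $\sigma_2=1$ and $\sigma_1=(\cos y,\sin y)$. Then $a=2^{2H-1}\Gamma(2H+1)$. In Regime 3, with $b_H=\Gamma(2H+1)\sin(\pi H)$,
\[
\Lambda(\xi)=\sup_{s\ge0}\tfrac12\big(b_H\xi^2s^{2\kappa}-s^2\big),\qquad
L(z)=\frac{1+\kappa}{2\kappa}\Big(\frac{\kappa z^2}{b_H}\Big)^{1/(1+\kappa)} .
\]
The paths $\phi_t=st$ give the lower bound for $\Lambda$. For the upper bound, extend $F=\sigma_1(\phi)^\top$ to $\R$ by linear cut-offs of length one. The Plancherel and H\"older inequalities give
\[
\cE_N(F)\le b_H\|F\|_{L^2}^{2-2\kappa}\|\dot F\|_{L^2}^{2\kappa}\le b_H(N+2)^{1-\kappa}\big(\|\dot\phi\|_{L^2}^2+2\big)^\kappa ,
\]
which suffices.

In the same example, $\Xe_T-X_0$ is centred Gaussian given $W$, with variance at least $\eta\delta\,\cE_{T/\delta}(\sigma_1(W')^\top)$ for a standard BM $W'$. By \eqref{add} and the law of large numbers, this is at least $c\eta$ with probability tending to one as $\delta\to0$. So $\Xe$ has no deterministic limit unless $\eta\to0$.
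\end{rem}

\section{Prior estimates}\label{s4}
Throughout this section we assume (\textbf{A1})--(\textbf{A2}) and the scaling hypotheses of Theorem \ref{main}. One change of time puts the three regimes in a common form. Define
\[
(\tau,\nu,\mu)=\begin{cases}(\delta,\ 1,\ \lambda),&\lambda_*<\infty,\\ \big((\varepsilon\delta)^{1/(3-2H)},\ \lambda^{-1/(3-2H)},\ 1\big),&\lambda_*=\infty,\end{cases}
\qquad\theta=\frac\tau\mu .
\]
In all cases $\tau/\delta=\nu^2$ and $\sqrt\varepsilon\,\tau^H=\theta\nu$. Moreover $\mu$ is bounded, $\nu\le1$ eventually, and
\begin{equation}\label{scal}
\gamma=\tau\nu^2/\mu^2,\qquad\tau\to0,\qquad\theta^2/\tau\to0 .
\end{equation}
By self-similarity we may assume that $(X_t,Y_t)=(\Xe_{\tau t},\Ye_{\tau t})$ solves
\begin{equation}\label{resc}
\begin{gathered}
dX=\theta\,d\Xi,\qquad d\Xi=\mu f_1(X,Y)\,dt+\sigma_1(X,Y)\,d(\nu B),\\
dY=\nu^2f_2(X,Y)\,dt+\sigma_2(X,Y)\,d(\nu W).
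\end{gathered}
\end{equation}

Fix an integer $N$ and put $\Delta=\tau N$. Let $k_*=2^{\ell_*}$ be the least power of two with $k_*\Delta\ge T$, so that $k_*\le2T/\Delta$ for small $\varepsilon$. We solve \eqref{resc} on the blocks $J_j$, $0\le j<k_*$, and write $x_j=X_{jN}$, $y_j=Y_{jN}$ and $\E_j=\E[\,\cdot\,|\F_{jN}]$.

Let $(Y^j_t)_{0\le t\le N}$ be the fast component obtained by restarting \eqref{resc} at time $jN$ from $(x_j,y_j)$, with $\theta$ replaced by $0$. Let $\Xi^0_j$ be the corresponding increment of $\Xi$ over $J_j$. By (R4), $\Xi_j^0=S_j+\cM_j$, where
\begin{align*}
S_j&=\mu\int_0^Nf_1(x_j,Y^j_t)\,dt+\nu\int_0^N\sigma_1(x_j,Y^j_t)\,d\tilde B^j_t,\\
\cM_j&=\nu\int_0^N\sigma_1(x_j,Y^j_t)D^j_t\,dt .
\end{align*}
The conditional law of $S_j$ given $\F_{jN}$ depends only on $(x_j,y_j)$. So there is a function $G_N$, depending also on $(\varepsilon,\delta)$, such that
\begin{equation}\label{cum}
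\E_j\exp\big(\theta\,\xi\cdot S_j/\gamma\big)=\exp\big(\Delta\,G_N(x_j,y_j,\xi)/\gamma\big).
\end{equation}

\begin{lem}\label{lemH}
Let $\varrho>0$ and let $\cK\subset\R^m$ be compact.

{\rm(i)} The limit in \eqref{Ham} exists and is independent of $y$. The function $\Lambda$ is continuous and convex in $\xi$, jointly continuous in $(x,\xi)$, and $\Lambda(x,0)=0$. In Regime 1, $\Lambda(x,\xi)=\xi\cdot\bar f_1(x)+\frac12\xi\cdot a(x)\xi$.

{\rm(ii)} For $|\xi|\le\varrho$ we have $|G_N|+|\Lambda|\le C_\varrho$, uniformly in $x,y,N,\varepsilon$, and
\[
\limsup_{\varepsilon\to0}\ \sup_{x\in\cK,\ y,\ |\xi|\le\varrho}|G_N(x,y,\xi)-\Lambda(x,\xi)|\le C_\varrho N^{-2\kappa}.
\]

{\rm(iii)} Under {\rm(\textbf{A3})}, $a(x)$ is positive definite and $\Lambda(x,\xi)\ge c_\cK|\xi|^2-C_\cK$ for $x\in\cK$ and all $\xi$. Consequently $L$ is finite and continuous.
\end{lem}
\begin{proof}
In the proof of (i) and (ii) we take $|\xi|\le\varrho$ and let constants depend on $\varrho$. Let $Y^\nu$ solve the fast equation in \eqref{resc} with $X\equiv x$, starting from $y$, and put
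\[
u^\varepsilon_N(x,y,\xi)=\frac{\nu^2}{\mu^2}\log\E\exp\Big(\frac{\mu^2}{\nu^2}A_N(x,\xi;Y^\nu)\Big).
\]
We have $\theta/\gamma=\mu/\nu^2$ and $\Delta/\gamma=N\mu^2/\nu^2$. Integrating out $\tilde B^j$ in \eqref{cum} and using Lemma \ref{noise}(iii), we get
\begin{equation}\label{Gu}
|G_N-u_N^\varepsilon/N|\le CN^{-2\kappa}.
\end{equation}

The process $Y^\nu$ has a bounded drift and a diffusion coefficient of size $O(\nu)$. Its H\"older seminorm on $[0,N]$ therefore has Gaussian tails at scale $\nu$, that is,
\begin{equation}\label{hol}
\log\E\exp(k\|Y^\nu\|_\alpha)\le C_N(k+k^2\nu^2),\qquad k\ge0 .
\end{equation}
Moreover $-CN\le A_N(\phi)\le C_N(1+\|\phi\|_\alpha)$. Thus $|u_N^\varepsilon|\le C$ for $N\in[1,2]$. By \eqref{add} and the Markov property, $|u^\varepsilon_N|\le CN$ for all $N\ge1$.

\emph{The limit $\varepsilon\to0$.} We claim that $u_N^\varepsilon(x_\varepsilon,y_\varepsilon,\xi_\varepsilon)\to u_N(x,y,\xi)$ whenever the arguments converge. Note that $A_N$ is jointly continuous when $\phi$ carries the $\alpha$-H\"older topology.

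For $\lambda_*<\infty$, the claim follows from the continuity of $Y^{x,y}$ in $(x,y)$ and the uniform integrability given by \eqref{hol}. When $\lambda_*=0$ we also use $|e^s-1-s|\le s^2e^{|s|}$.

For $\lambda_*=\infty$ we have $\mu=1$ and $\nu\to0$. By the Freidlin--Wentzell theorem in H\"older topology with converging parameters \cite[Chapter 19]{FV}, $Y^\nu$ satisfies the LDP with speed $\nu^{-2}$. Its rate function is the kinetic term in the definition of $u_N$. Varadhan's lemma \cite[Theorem 4.3.1]{DZ} gives the claim, its moment condition being \eqref{hol}.

It follows that $u_N$ is continuous, that $|u_N|\le CN$, and that $u^\varepsilon_N\to u_N$ locally uniformly.

\emph{The limit $N\to\infty$.} We fix $(x,\xi)$ and show that $\operatorname{osc}_yu_N\le C$ for all $N\ge1$. This is clear for $N\le2$. By \eqref{add},
\[
A_{N+1}(\phi)=A_1(\phi)+A_N(\phi_{1+\cdot})+O(1).
\]
In Regime 1 this gives $u_{N+1}=P^x_1u_N+O(1)$, so $\operatorname{osc}u_{N+1}\le(1-c)\operatorname{osc}u_N+C$. In Regime 3, any two points of $\mathbb T^n$ can be joined in unit time at bounded cost, so $u_{N+1}(y)=\sup u_N+O(1)$.

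In Regime 2, put $\cZ_N=\exp(\lambda_*^2u_N)$, and let $\langle\cZ_N\rangle$ be its mean over $\mathbb T^n$. The bounds on the transition density and the Cauchy--Schwarz inequality give
\[
c\langle\cZ_N\rangle\le\cZ_{N+1}(y)\le C\,\E\big[e^{\lambda_*^2A_1}\cZ_N(Y^{x,y}_1)\big]\le C\big(\langle\cZ_N\rangle\sup\cZ_N\big)^{1/2}.
\]
Also $\cZ_{N+1}\ge c\cZ_N$ pointwise, since $A_{N+1}\ge A_N-C$. Hence $\sup\cZ_N\le C\langle\cZ_N\rangle$, and $\cZ_{N+1}$ lies between two constant multiples of $\langle\cZ_N\rangle$. This proves the oscillation bound.

Now \eqref{add} and the Markov property, or concatenation of paths in Regime 3, yield $|u_{N+N'}-u_N-u_{N'}|\le CN^{2H}$ for $N,N'\ge1$. Iterating, we find
\[
\limsup_{N'\to\infty}|u_{N'}/N'-u_N/N|\le CN^{2H-1}=CN^{-2\kappa}.
\]
So $u_N/N$ converges, uniformly and at rate $N^{-2\kappa}$, to a function independent of $y$. With \eqref{Gu} this gives (ii) and the continuity of $\Lambda$. Convexity is inherited from $A_N$, and $u_N(x,y,0)=0$. The formula in Regime 1 follows by integrating $u_N$ against $\pi_x(dy)$.

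\emph{Proof of {\rm(iii)}.} For $t>0$ the stationary pair $(Y_0,Y_t)$ has a positive density. So (\textbf{A3}) makes $a(x)$ positive definite, and $a$ is continuous by (i). This settles Regime 1. Regime 2 follows by Jensen's inequality.

In Regime 3, compactness gives a finite subset of $\mathbb T^n$ on which $\sigma_1(x,\cdot)^\top\xi$ is non-constant for all $x\in\cK$ and $|\xi|=1$. Let $\phi$ be a smooth $1$-periodic path through these points. Then $\cE_1(\sigma_1(x,\phi)^\top\xi)\ge c_\cK|\xi|^2$ by continuity. Testing $u_N$ with $\phi$ and using \eqref{add} gives the lower bound on $\Lambda$. Finally, the supremum defining $L$ may now be restricted, locally in $(x,z)$, to a bounded set of $\xi$. So $L$ is finite and continuous.
\end{proof}

Next we control the error made by freezing the slow variable. Put
\[
\sr_j=|\Xi_{J_j}-\Xi^0_j|+\nu R_{j+1}\min\big\{1,\ |x_{j+1}-x_j|+|y_{j+1}-Y^j_N|\big\}.
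\]
For $0\le\ell\le\ell_*$, let $\cD_\ell$ be the partition of $[0,k_*N]$ into intervals of length $2^\ell N$.

\begin{lem}\label{lemF}
Fix $N$ and $M\ge1$. For small $\varepsilon$ there is an event $\Omega_M$ with $\PP(\Omega_M^c)\le e^{-M/\gamma}$ and the following properties.

{\rm(i)} Uniformly on $\Omega_M$, $\theta\sum_j\sr_j\to0$ and $\sum_j\sup_{t\in J_j}|X_t-x_j|^2\to0$.

{\rm(ii)} On $\Omega_M$, $\nu^2\sum_{j\le k_*}R_j^2\le CN^{2H}\tau^{-1}(N^{-1}+M\mu^2)$.

{\rm(iii)} In Regime 1, on $\Omega_M$ and for all $\ell\le\ell_*$,
\[
\theta\Big(\sum_{J\in\cD_\ell}|B_J|^2\Big)^{1/2}\le\beta_\ell:=C_{N,M}\big(\sqrt\eta\,2^{-\kappa\ell/2}+\sqrt\delta\,2^{H\ell}\big).
\]
\end{lem}
\begin{proof}
We begin with two deterministic bounds. Let $\omega=\omega'+h$ with $h=(v,w)$, and put
\[
\sn_j=\sn^0_j(\omega')+R_{j+1}(\omega'),\qquad
\scc_j=\nu\Big(\|Kv\|_{q\var,J_j}+\int_{J_j}|w|\,dt+R_{j+1}(v)\Big).
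\]
We claim that if $\theta\le1$ and $\theta\scc_j\le1$, then at the point $\omega$,
\begin{align}
\theta^{-1}\sup_{t\in J_j}|X_t-x_j|+\sr_j&\le C(\sn_j+\scc_j)^{3/2},\label{crude}\\
\sr_j&\le\theta\exp\big(C_1(\sn_j+\scc_j^2)\big),\label{fine}
\end{align}
for a constant $C_1\ge1$.

Partition $J_j$ into at most $k=\sn_j+\scc_j$ intervals $J$, on each of which $|J|$, $\|\mathbf Z(\omega')\|_{p\var,J}$ and $\nu\int_J|w|$ are at most $1$. Put $s_J=1+\nu\|Kv\|_{q\var,J}$. By (R2), the RP above $(t,\nu B/s_J,\nu W)$ at $\omega$ has bounded $p$-variation on $J$. The triple $(\Xi/s_J,X,Y)$ solves an RDE driven by it, and the vector fields are bounded in $C^5_b$ because $\theta s_J\le2$. By (R1), $\Xi$ has oscillation at most $Cs_J$ on $J$. The same holds for the frozen system. Since $q<2$, H\"older's inequality gives
\[
\sum_Js_J\le k+k^{1-1/q}\scc_j\le2k^{3/2}.
\]
As $\nu R_{j+1}(\omega)\le\sn_j+\scc_j$, this proves \eqref{crude}.

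For \eqref{fine}, refine the partition so that also $\nu\|Kv\|_{q\var,J}\le1$. At most $3(\sn_j+\scc_j^2)$ intervals are needed. Regard $\theta\in[0,1]$ as an extra constant coordinate in \eqref{resc}, cutting off the vector fields outside this range. The true and frozen systems then solve the same RDE, with initial points at distance $\theta$. Applying (R1) on successive intervals gives \eqref{fine}.

Now consider the three random variables
\[
\sum_{j<k_*}e^{C_1\sn_j},\qquad\sum_{j\le k_*}R_j^2,\qquad\sum_{\ell\le\ell_*}2^{\kappa\ell}\sum_{J\in\cD_\ell}|B_J|^2 .
\]
By (R3), Lemma \ref{noise}(i) and $\E|B_J|^2=d|J|^{2H}$, their expectations are at most $C_N/\tau$, $CN^{2H-1}/\tau$ and $C_N/\tau$. By Markov's inequality there is a compact set $\mathcal A$, with $\PP(\mathcal A)\ge1/2$, on which each is at most ten times its expectation. We take $\mathcal A$ inside the set of full measure on which the shift identities of Section \ref{s2} hold. Let
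\[
\Omega_M=\mathcal A+\{h:\|h\|^2\le2M/\gamma\}.
\]
Then $\PP(\Omega_M^c)\le e^{-M/\gamma}$ by \eqref{borell}.

Let $\omega=\omega'+h\in\Omega_M$ with $\omega'\in\mathcal A$. By \eqref{scal}, $\nu^2\|h\|^2\le2M\mu^2/\tau$, so Lemma \ref{noise}(ii) gives (ii). The same lemma, applied with $2^\ell N$ in place of $N$, gives (iii), because $\theta^2=\eta\delta$ and $\tau=\delta$ in Regime 1.

For (i), we have
\[
\sum_j\sn_j^3\le C_N/\tau,\qquad\sum_j\scc_j^2\le C_{N,M}\,\mu^2/\tau .
\]
In particular $\theta\scc_j\le C_{N,M}\sqrt\tau\le1$. Fix $b\ge1$. We use \eqref{fine} when $\scc_j\le b$. When $\scc_j>b$ we use \eqref{crude}, together with
\[
(\sn_j+\scc_j)^{3/2}\le2b^{-1}\sn_j^{3/2}\scc_j+2b^{-1/2}\scc_j^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\theta\sum_j\sr_j\le C_{N,M}\big(e^{C_1b^2}\theta^2/\tau+b^{-1}+\mu b^{-1/2}\big).
\]
Let $\varepsilon\to0$ and then $b\to\infty$. Finally, \eqref{crude} gives
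\[
\sum_j\sup_{t\in J_j}|X_t-x_j|^2\le C_{N,M}\big(\theta^2/\tau+\mu\sqrt\tau\big)\to0 .\qedhere
\]
\end{proof}

The corrector used below requires a regularity estimate for the centred coefficient $\sigma_0=\sigma_1-\bar\sigma_1$.

\begin{lem}\label{lemP}
The function $\bar\sigma_1$ is Lipschitz. The function $(x,y)\mapsto P^x_t\sigma_0(x,\cdot)(y)$ has supremum and Lipschitz constant at most $Ce^{-c_0t}$, for some $c_0>0$.
\end{lem}
\begin{proof}
By \eqref{mix}, only the dependence of the semigroup on $x$ needs proof. Let $\mathcal L_x$ be its generator, let $g$ be smooth, and put $g_s=(\mathcal L_x-\mathcal L_{x'})P^x_sg$. By \eqref{mix}, $\|g_s\|_\infty\le C|x-x'|e^{-cs}\|g\|_{C^2}$. Duhamel's formula gives
\[
(P^x_t-P^{x'}_t)g=\int_0^tP^{x'}_{t-s}g_s\,ds,\qquad
\pi_x(g)-\pi_{x'}(g)=\int_0^\infty\pi_{x'}(g_s)\,ds,
\]
the second identity being the limit of the first. It shows that $\bar\sigma_1$ is Lipschitz. The difference of the two right-hand sides is
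\[
\int_0^t(P^{x'}_{t-s}-\pi_{x'})g_s\,ds-\int_t^\infty\pi_{x'}(g_s)\,ds,
\]
which is bounded by $C|x-x'|(1+t)e^{-ct}\|g\|_{C^2}$.
\end{proof}

\begin{lem}\label{lemM}
Let $r>0$ and $M\ge1$. For all sufficiently large $N$,
\[
\limsup_{\varepsilon\to0}\gamma\log\PP\Big(\max_{k\le k_*}\Big|\theta\sum_{j<k}\cM_j\Big|>r\Big)\le-M .
\]
\end{lem}
\begin{proof}
We have $|\cM_j|\le C\nu R_j$. By Lemma \ref{lemF}(ii) and the Cauchy--Schwarz inequality, on $\Omega_M$,
\[
\theta\sum_j|\cM_j|\le CN^{-\kappa}\big(N^{-1}\mu^{-2}+M\big)^{1/2}.
\]
This proves the lemma in Regimes 2 and 3, where $\mu$ has a positive limit.

In the rest of the proof we are in Regime 1. Thus $\nu=1$, $\tau=\delta$, $\gamma=\eta$, $\theta^2=\eta\delta$ and $\theta/\eta=\lambda\to0$. For small $\varepsilon$, Lemma \ref{lemF}(ii) gives
\begin{equation}\label{Rsum}
\theta^2\sum_{j\le k_*}(R_j^2+N^{2H})\le C\eta N^{-2\kappa}\qquad\text{on }\Omega_M .
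\end{equation}

\emph{(a) The corrector.} Take $N\ge1/c_0$ and define
\[
U_j(x,y)=\int_0^\infty\big(P^x_t\sigma_0(x,\cdot)\big)(y)\,D^j_t\,dt,\qquad\bar U_j=U_j(x_j,y_j).
\]
By Lemma \ref{lemP}, $U_j$ has supremum and Lipschitz constant at most $CR_j$. Put
\[
\chi_j=\int_0^N\sigma_0(x_j,Y^j_t)D^j_t\,dt+U_{j+1}(x_j,Y^j_N)-\bar U_j-\bar\sigma_1(x_j)\tilde B^j_N .
\]
Given $\F_{jN}$ and $W$, the mean of $D^{j+1}_t$ is $D^j_{N+t}$. Together with the semigroup property, this gives $\E_j\chi_j=0$. Also $|\chi_j|\le C(R_j+\rho_j)$. By Lemma \ref{noise}(i), $\chi_j$ is therefore conditionally sub-Gaussian:
\begin{equation}\label{subg}
\E_j\,e^{\xi\cdot\chi_j}\le\exp\big(C|\xi|^2(R_j^2+N^{2H})\big),\qquad\xi\in\R^m .
\end{equation}
Since $\int_0^ND^j_t\,dt=B_{J_j}-\tilde B^j_N$, we obtain
\begin{equation}\label{dec}
\cM_j=\chi_j+(\bar U_j-\bar U_{j+1})+\bar\sigma_1(x_j)B_{J_j}+O(\sr_j).
\end{equation}

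On $\Omega_M$, the partial sums of the second and fourth terms, multiplied by $\theta$, tend to zero uniformly. This follows from \eqref{Rsum} and Lemma \ref{lemF}(i). For the first term, \eqref{subg}, \eqref{Rsum} and the maximal inequality for exponential supermartingales give
\[
\PP\Big(\Omega_M\cap\Big\{\max_k\Big|\theta\sum_{j<k}\chi_j\Big|>r/2\Big\}\Big)\le2m\exp\big(-cr^2N^{2\kappa}/\eta\big).
\]
We fix $N$ so large that $cr^2N^{2\kappa}\ge M$. It remains to treat
\[
\Gamma_k=\theta\sum_{j<k}\bar\sigma_1(x_j)B_{J_j}.
\]
We show that $\max_k|\Gamma_k|\to0$ uniformly outside an event of probability at most $2e^{-M/\eta}$.

\emph{(b) A dyadic estimate.} With $\beta_\ell$ from Lemma \ref{lemF}(iii),
\[
\beta:=\sum_{\ell\le\ell_*}\beta_\ell\le C_{N,M}(\sqrt\eta+\delta^\kappa)\to0 .
\]
For a sequence $g=(g_j)_{j<k_*}$ in $\R^m$, define the Hilbert norm
\[
\|g\|_*^2=\sum_{\ell\le\ell_*}\frac{\beta_\ell}\beta\sum_{J\in\cD_\ell}\Big|\sum_{j:\,J_j\subset J}g_j\Big|^2 .
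\]
A sequence with a single nonzero entry $g_j$ has norm $|g_j|$, so $\|g\|_*\le\sum_j|g_j|$. By telescoping, $\|(g_j-g_{j+1})_j\|_*^2\le4\sum_{j\le k_*}|g_j|^2$. Write $\partial x=(x_{j+1}-x_j)_j$ and $\partial\Gamma=(\Gamma_{j+1}-\Gamma_j)_j$.

For a dyadic interval $J$ with left endpoint $s$, put
\[
\mathcal R(J)=\theta\sum_{j:\,J_j\subset J}\big(\bar\sigma_1(x_j)-\bar\sigma_1(X_s)\big)B_{J_j}.
\]
This vanishes for $J\in\cD_0$. If $J^-$ and $J^+$ are the two halves of $J$, then
\[
|\mathcal R(J)|\le|\mathcal R(J^-)|+|\mathcal R(J^+)|+C\theta|X_{J^-}||B_{J^+}| .
\]
Iterate this, and apply the Cauchy--Schwarz inequality first within each level and then across levels. For any family of non-overlapping dyadic intervals we obtain, on $\Omega_M$,
\[
\sum_J|\mathcal R(J)|\le C\sum_\ell\beta_\ell\Big(\sum_{J\in\cD_\ell}|X_J|^2\Big)^{1/2}\le C\beta\|\partial x\|_* .
\]
Each $\cD_\ell$ is such a family. Also, each $[0,kN]$ is the union of such a family with at most one interval per level. Since $\bar\sigma_1$ is bounded, it follows that
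\[
\max_k|\Gamma_k|+\|\partial\Gamma\|_*\le C\beta(1+\|\partial x\|_*).
\]
For small $\varepsilon$ the term $\|\partial\Gamma\|_*$ can be absorbed, which gives
\begin{equation}\label{boot}
\max_k|\Gamma_k|\le C\beta\big(1+\|\partial x-\partial\Gamma\|_*\big)\qquad\text{on }\Omega_M .
\end{equation}

\emph{(c) A bound on $\|\partial x-\partial\Gamma\|_*$.} By \eqref{dec},
\begin{equation}\label{dec2}
(\partial x-\partial\Gamma)_j=\psi_j+\delta\int_0^Nf_1(x_j,Y^j_t)\,dt+\theta(\bar U_j-\bar U_{j+1})+O(\theta\sr_j),
\end{equation}
where
\[
\psi_j=\theta\Big(\int_0^N\sigma_1(x_j,Y^j_t)\,d\tilde B^j_t+\chi_j\Big).
\]
On $\Omega_M$ the last three terms of \eqref{dec2} have bounded $\|\cdot\|_*$-norm and tend to zero in $\ell^2$. The sequences $\partial x$ and $\partial\Gamma$ also tend to zero in $\ell^2$, by Lemma \ref{lemF}(i) and (iii). Hence $\sum_j|\psi_j|^2\le1$ on $\Omega_M$ for small $\varepsilon$.

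Let $\Phi_k=\big(1+\|(\psi_j1_{j<k})_j\|_*^2\big)^{1/2}$. Expanding the square and using the concavity of the square root, we get
\[
\Phi_{k+1}\le\Phi_k+b_k\cdot\psi_k+\tfrac12|\psi_k|^2,
\]
where $b_k$ is $\F_{kN}$-measurable and $|b_k|\le1$. So $\|\psi\|_*\le2+\sum_kb_k\cdot\psi_k$ on $\Omega_M$.

By Lemma \ref{noise}(iii) and \eqref{hol}, for $|\xi|\le2$,
\[
\E_k\exp\Big(\xi\cdot\int_0^N\sigma_1(x_k,Y^k_t)\,d\tilde B^k_t\Big)
\le\E_k\exp\big(C_N|\xi|^2(1+\|Y^k\|_\alpha)\big)\le e^{C_N|\xi|^2}.
\]
Combining this with \eqref{subg} by the Cauchy--Schwarz inequality, we find
\[
\E_k\exp(b_k\cdot\psi_k/\eta)\le\exp\big(C_N\lambda^2(1+R_k^2)\big).
\]
By \eqref{Rsum}, these exponents sum to at most $C_N/\eta$ on $\Omega_M$. The exponential Chebyshev inequality yields
\[
\PP\big(\Omega_M\cap\{\|\psi\|_*>2+C_N+M\}\big)\le e^{-M/\eta}.
\]
Thus $\|\partial x-\partial\Gamma\|_*\le C_{N,M}$ outside an event of probability at most $2e^{-M/\eta}$. Now \eqref{boot} and $\beta\to0$ complete the proof.
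\end{proof}

We return to the original time scale. Put $t_j=j\Delta$, so that $x_j=\Xe_{t_j}$, and put $\zeta_j=\theta S_j/\Delta$. Let $\hat X$ be the continuous path that starts at $X_0$ and has slope $\zeta_j$ on $[t_j,t_{j+1}]$.

\begin{prop}\label{approx}
Let $r>0$ and $M\ge1$. For all sufficiently large $N$,
\[
\limsup_{\varepsilon\to0}\gamma\log\PP\big(\|\Xe-\hat X\|_\infty>r\big)\le-M .
\]
\end{prop}
\begin{proof}
We have
\[
x_k-\hat X_{t_k}=\theta\sum_{j<k}\cM_j+\theta\sum_{j<k}(\Xi_{J_j}-\Xi^0_j).
\]
Lemma \ref{lemM} controls the first sum. Lemma \ref{lemF}(i) controls the second sum and the oscillation of $\Xe$ between grid points.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}
By \eqref{cum}, for any bounded $\F_{jN}$-measurable vectors $\xi_j$,
\begin{equation}\label{mart}
\Pi_k=\exp\Big(\frac\Delta\gamma\sum_{j<k}\big[\xi_j\cdot\zeta_j-G_N(x_j,y_j,\xi_j)\big]\Big)
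\end{equation}
is a martingale with mean one. We prove exponential tightness, a local upper bound and a local lower bound. Together with the lower semicontinuity of $I$, these imply the LDP and the goodness of $I$ \cite[Sections 1.2 and 4.1]{DZ}. Only the last step uses (\textbf{A3}).

\medskip\noindent\textbf{Step 1. Exponential tightness.}
Fix $r>0$ and $M\ge1$, and choose $N$ as in Proposition \ref{approx}. Take $\xi_j$ equal to $\pm\varrho$ times a coordinate vector, and recall that $G_N\le C_\varrho$. Apply the maximal inequality to \eqref{mart} on $O(1/h)$ windows of length $3h$ that start at grid points. For small $\varepsilon$ this gives
\[
\PP\Big(\sup_{|t-s|\le h}|\hat X_t-\hat X_s|>r\Big)\le\frac Ch\exp\Big(-\frac{c\varrho r-3C_\varrho h}\gamma\Big).
\]
Choose $\varrho$ large and then $h$ small. By Proposition \ref{approx}, and since $M$ is arbitrary,
\[
\lim_{h\to0}\limsup_{\varepsilon\to0}\gamma\log\PP\Big(\sup_{|t-s|\le h}|\Xe_t-\Xe_s|>3r\Big)=-\infty .
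\]
As the initial point is fixed, this is the criterion for exponential tightness in $\mathcal C([0,T],\R^m)$; see \cite[Chapter 4]{FK}.

\medskip\noindent\textbf{Step 2. The local upper bound.}
Let $\varphi$ be continuous with $\varphi_0=X_0$; other starting points are trivial. For $\xi\in C^1([0,T],\R^m)$, put
\[
I_\xi(\varphi)=\int_0^T\xi_t\cdot d\varphi_t-\int_0^T\Lambda(\varphi_t,\xi_t)\,dt,
\]
where the first integral is defined by parts. Use \eqref{mart} with $\xi_j=\xi(t_j)$ and $k=\lfloor T/\Delta\rfloor$. On the event $\{\|\Xe-\varphi\|_\infty<r,\ \|\Xe-\hat X\|_\infty\le r\}$, summation by parts and Lemma \ref{lemH} give
\[
\gamma\log\Pi_k\ge I_\xi(\varphi)-o_r(1)-CN^{-2\kappa}-o(1).
\]
Here $o(1)\to0$ as $\varepsilon\to0$, and $o_r(1)\to0$ as $r\to0$ independently of $N$ and $\varepsilon$. Since $\E\Pi_k=1$, Proposition \ref{approx} yields, after letting $N\to\infty$ and $M\to\infty$,
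\[
\lim_{r\to0}\limsup_{\varepsilon\to0}\gamma\log\PP\big(\|\Xe-\varphi\|_\infty<r\big)\le-\sup_\xi I_\xi(\varphi).
\]

It remains to check that $\sup_\xi I_\xi=I$, which also shows that $I$ is lower semicontinuous. The inequality $\sup_\xi I_\xi\le I$ is clear. Suppose that the supremum is finite at $\varphi$. Since $\Lambda$ is bounded for $|\xi|\le1$, the path $\varphi$ has bounded variation. By dominated convergence, the supremum is unchanged if bounded Borel functions $\xi$ are allowed. Taking $\xi$ supported on Lebesgue null sets shows that $\varphi$ is absolutely continuous. Pointwise optimization over simple functions $\xi$ then gives $I(\varphi)$.

\medskip\noindent\textbf{Step 3. The local lower bound.}
Let $I(\varphi)<\infty$. We first reduce to Lipschitz paths by a time change, as in \cite{AS}. For $b>1$, let $E=\{|\dot\varphi|>b\}$ and
\[
s(t)=\int_0^t\big(1_{E^c}+|\dot\varphi|1_E\big)\,dt' .
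\]
The path $\varphi\circ s^{-1}$, restricted to $[0,T]$, is Lipschitz and converges uniformly to $\varphi$ as $b\to\infty$. Since $L$ is nonnegative and locally bounded, its action is at most $I(\varphi)+C\int_E|\dot\varphi|\,dt$, which tends to $I(\varphi)$. We may therefore assume that $\varphi$ is $b$-Lipschitz, and we extend it by a constant after time $T$.

Put $k=\lceil T/\Delta\rceil$ and $z_j=(\varphi_{t_{j+1}}-\varphi_{t_j})/\Delta$. Let $\cK$ be the closed unit neighbourhood of the range of $\varphi$. By Lemma \ref{lemH}(iii), there is $\varrho$ such that $\Lambda(x,\xi)\ge b\varrho+2$ for $x\in\cK$ and $|\xi|=\varrho$. Let $N$ be large and $\varepsilon$ small. By Lemma \ref{lemH}(ii), for $x\in\cK$ the smooth concave function
\[
\xi\mapsto\xi\cdot z_j-G_N(x,y,\xi)
\]
is negative on $\{|\xi|=\varrho\}$. It vanishes at the origin, so it has a maximizer with $|\xi|<\varrho$. At this point $\nabla_\xi G_N=z_j$.

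Fix $r\in(0,1)$. Let $j_*$ be the first $j<k$ with $|x_j-\varphi_{t_j}|\ge r$, and let $j_*=k$ if there is none. For $j<j_*$, let $\xi_j$ be a measurably chosen maximizer at $(x_j,y_j)$. For $j\ge j_*$, let $\xi_j=0$. Define $d\Q=\Pi_k\,d\PP$. Then
\[
\E_\Q[\zeta_j\,|\,\F_{jN}]=z_j\qquad\text{on }\{j<j_*\}.
\]
Hence the relative entropy $\mathrm{Ent}=\E_\Q\log\Pi_k$ satisfies
\[
\gamma\,\mathrm{Ent}=\E_\Q\sum_{j<j_*}\Delta\big[\xi_j\cdot z_j-G_N(x_j,y_j,\xi_j)\big].
\]
Each bracket is at most $L(x_j,z_j)+CN^{-2\kappa}+o(1)$. The function $L$ is nonnegative and continuous, and $\sum_{j<k}\Delta L(\varphi_{t_j},z_j)\to I(\varphi)$ by bounded convergence. Therefore
\begin{equation}\label{ent}
\limsup_{\varepsilon\to0}\gamma\,\mathrm{Ent}\le\Theta:=I(\varphi)+o_r(1)+CN^{-2\kappa}.
\end{equation}

Next, put $s=\Delta/\gamma$. For a unit vector $\xi$, Lemma \ref{lemH}(ii) gives
\[
\E_\Q\big[e^{s\xi\cdot\zeta_j}\,\big|\,\F_{jN}\big]=e^{s[G_N(x_j,y_j,\xi_j+\xi)-G_N(x_j,y_j,\xi_j)]}\le e^{Cs}.
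\]
We use $\cosh u\ge1+u^2/2$, preceded by Jensen's inequality when $s>1$. This gives $\E_\Q[|\zeta_j|^2\,|\,\F_{jN}]\le C(1+\gamma/\Delta)$. By Doob's inequality,
\begin{equation}\label{doob}
\E_\Q\max_{i\le j_*}\big|\hat X_{t_i}-\varphi_{t_i}\big|^2
=\E_\Q\max_{i\le k}\Big|\sum_{j<i\wedge j_*}\Delta(\zeta_j-z_j)\Big|^2\le C(\Delta+\gamma)\to0 .
\end{equation}

We now use twice the entropy inequality, valid for every event $\mathcal O$:
\begin{equation}\label{entin}
\Q(\mathcal O)\log\frac1{\PP(\mathcal O)}\le\mathrm{Ent}+\log2 .
\end{equation}
Take $M$ large, and then $N$ so large that Proposition \ref{approx} applies with $r/4$ and that $\Theta<M$. By \eqref{ent} and \eqref{entin},
\[
\limsup_{\varepsilon\to0}\Q\big(\|\Xe-\hat X\|_\infty>r/4\big)\le\Theta/M .
\]
Suppose that $\|\Xe-\hat X\|_\infty\le r/4$ and that $\max_{i\le j_*}|\hat X_{t_i}-\varphi_{t_i}|\le r/4$. Then $j_*<k$ is impossible, since it would give $|x_{j_*}-\varphi_{t_{j_*}}|\le r/2$. So $j_*=k$, and $\|\Xe-\varphi\|_\infty\le r/2+2b\Delta<r$ for small $\varepsilon$. With \eqref{doob}, this shows that
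\[
\liminf_{\varepsilon\to0}\Q\big(\|\Xe-\varphi\|_\infty<r\big)\ge1-\Theta/M .
\]
A second application of \eqref{entin} gives
\[
\liminf_{\varepsilon\to0}\gamma\log\PP\big(\|\Xe-\varphi\|_\infty<r\big)\ge-\frac\Theta{1-\Theta/M}.
\]
Let $N\to\infty$, then $M\to\infty$, and then $r\to0$. The left-hand side is nondecreasing in $r$, so it is at least $-I(\varphi)$ for every $r>0$. This is the local lower bound.

The remaining assertions about $L$ follow from Lemma \ref{lemH}(i) and (iii). The proof of Theorem \ref{main} is complete.\qed

\end{document}
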